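\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\epsilon}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\inprod}[2]{\left\langle #1,#2 \right\rangle}
\DeclareMathOperator*{\res}{res}

\begin{document}
\title[A short proof of the higher order Golden Rules]
{Higher order Fermi's Golden Rules: A short proof from the Maa{\ss}--Selberg relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F72, 58J50}

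\begin{abstract}
Petridis and Risager determined the rate at which a cuspidal eigenvalue leaves the critical line under a deformation. The rate is governed by the first Taylor coefficient of the deformed Eisenstein series that has a pole at the eigenvalue. We give a short proof of their theorem, for any order and any multiplicity. Integrating the Maa{\ss}--Selberg relation twice over a circle shows that the total width of the resonances inside the circle is exactly the squared norm of a contour integral of the Eisenstein series. The theorem is the leading term of this identity. The proof covers deformations of the metric and of the character, and it extends to several cusps.
\end{abstract}
\maketitle

\section{Introduction}
A Maa{\ss} cusp form need not survive a deformation of the surface on which it lives. Its spectral parameter may slip off the critical line and become a resonance, that is, a pole of the scattering function. Suppose that the surface has one cusp, with Eisenstein series $E(z,s)$. Let $u_j$ be a normalized cusp form with simple eigenvalue $s_j(1-s_j)$, where $s_j=1/2+ir_j$ and $r_j\in\R\setminus\{0\}$. When the Laplacian is deformed to $L(\e)=L+\e L^{(1)}+\cdots$, the point $s_j$ follows an analytic curve $s_j(\e)$ of eigenvalues or resonances. Phillips and Sarnak \cite{ps1,ps2} established Fermi's Golden Rule for this curve:
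\begin{equation}\label{fermi}
\Re s_j^{(2)}(0)=-\frac1{4r_j^2}\abs{\inprod{L^{(1)}u_j}{E(\cdot,s_j)}}^2 .
\end{equation}
Their argument rests on Lax--Phillips theory \cite{lp}. Petridis \cite{petridis} treated multiple eigenvalues, and Balslev \cite{balslev} found a proof by analytic dilation. Dyatlov and Zworski \cite[\S4.4.2]{dz} and Lee and Zworski \cite{lz} derive second order rules of this kind by applying Green's formula to a smooth family of resonant states.

The right side of \eqref{fermi} can vanish, and Avelin \cite{avelin} observed numerically a contact of order four with the critical line. Petridis and Risager \cite{pr} then found the rule for every order. Write $D(z,s,\e)$ for the Eisenstein series of $L(\e)$, and $D^{(k)}(z,s)$ for its $k$-th derivative in $\e$ at $\e=0$.

\begin{theorem}[Petridis--Risager]\label{intro-theorem}
Let $n\geq1$, and suppose that none of $D^{(0)},\ldots,D^{(n-1)}$ has a pole at $s_j$. Then a pole of $D^{(n)}$ at $s_j$ is necessarily simple, and the following hold.
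\begin{enumerate}
\item If this pole occurs, $s_j(\e)$ is a resonance for all small $\e\ne0$.
\item We have $\Re s_j^{(l)}(0)=0$ for $0<l<2n$, and
$$\Re s_j^{(2n)}(0)=-\frac12\binom{2n}{n}\norm{\res_{s=s_j}D^{(n)}(\cdot,s)}_{L^2}^2 .$$
\end{enumerate}
\end{theorem}

The only earlier proof that we know of is the one in \cite{pr}, outlined again in \cite{pr2}. It has four stages. An induction using the limiting absorption principle expresses the $\e$-derivatives of the scattering function $\phi$ as integrals. A second induction rearranges these integrals so that only half as many of the $D^{(k)}$ appear. The singularities of the first $2n$ derivatives of $\phi$ are then determined. Finally a contour integral of $\phi'/\phi$ is differentiated $2n$ times.

We replace these four stages by one identity, which concerns a single surface and involves no perturbation. If $C$ is a small circle centred on the critical line, then
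\begin{equation}\label{intro-identity}
\sum_{\rho\text{ inside }C}(1-2\Re\rho)=\norm{\frac1{2\pi i}\int_C b(s)E^Y(\cdot,s)\,ds}_{L^2}^2 .
\end{equation}
Here $\rho$ runs over the resonances and $E^Y$ is the truncated Eisenstein series. The weight $b$ is holomorphic inside $C$ and has modulus one on the critical line. The identity follows from the Maa{\ss}--Selberg relation and Cauchy's formula, see Proposition~\ref{exact}. Now put $D(z,s,\e)$ in place of $E(z,s)$. The Taylor coefficients that are regular at $s_j$ integrate to zero, and the first singular one contributes its residue. This gives the theorem. It also shows why the order is $2n$, why the answer is a squared norm, and where the factor $(2n)!/(n!)^2$ comes from.

\begin{remark}
The identity \eqref{intro-identity} treats all resonances inside $C$ at once, so multiple eigenvalues need no additional argument. We prove the general statement, \cite[Theorem 3.1]{pr}, as Theorem~\ref{main} below.
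\end{remark}

\begin{remark}
No result of \cite{pr} is assumed. We quote only background that is also taken as known there: the basic spectral theory of a fixed surface, and the theorem of Phillips--Sarnak and M\"uller that defines the points $s_j(\e)$. Both are stated in Section~\ref{background}.
\end{remark}

\begin{remark}
The ingredients of \eqref{intro-identity} are classical. When $C$ encloses one simple resonance, it reduces to the flux identity for a resonant state with which the proofs in \cite{dz,lz} begin. The weight $b$ comes from a local form of Selberg's factorization of $\phi$ by a Blaschke product $B$. The integration is a familiar computation with the reproducing kernel of the model space $H^2\ominus BH^2$, and the outcome is analogous to Liv\v{s}ic's trace identity for a dissipative matrix. Formula \eqref{argument} below also appears in \cite{pr}; we use it only to see that its left side is analytic. What we add is the identity for a whole cluster of resonances, with a weight that is holomorphic, and the deduction of all the higher order rules from it.
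\end{remark}

Sections~\ref{background} and~\ref{proofs} contain the complete proof for deformations of the metric. Section~\ref{extensions} checks that it applies to characters, and extends it to several cusps.

\section{Background and preliminaries}\label{background}
Let $M=M_0\cup Z$ be an admissible surface with one cusp. This means that $M_0$ is compact, with an arbitrary metric, and that $Z=(\R/\Z)\times[c,\infty)$ carries the metric $(dx^2+dy^2)/y^2$. Let $L\leq 0$ be the Laplacian. We omit the variable $z$ from now on, and write
$$s^*=1-\bar s$$
for the reflection of $s$ in the critical line $\Re s=1/2$.

Fix $Y>c$. For a function $f$ on $M$ let $f_0(y)=\int_0^1f(x,y)\,dx$ be its constant term in the cusp. The truncation $f^Y$ equals $f-f_0$ where $y>Y$, and equals $f$ elsewhere. Let $\X$ be the Fr\'echet space of those $f\in H^2_{\rm loc}(M)$ for which $f^Y$ and $(Lf)^Y$ lie in $L^2(M)$. It does not depend on the metric on $M_0$.

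We use the following standard facts, see \cite{cdv,mueller}. For the formulation in $\X$, which is the space $\mathcal D_{\rm loc}$ of black box scattering, see \cite[Theorem 1.1]{sz} and \cite[\S4.1, Example 3, and Theorem 4.4]{dz}.
\begin{enumerate}
\item[(F1)] The resolvent $R(s)=(L+s(1-s))^{-1}$ continues meromorphically from $\Re s>1/2$ to $\C$, as an operator from compactly supported $L^2$ functions to $\X$.
\item[(F2)] The Eisenstein series $E(s)$ is a meromorphic $\X$-valued function with
$$(L+s(1-s))E(s)=0,\qquad E(s)_0=y^s+\phi(s)y^{1-s}.$$
Both $E$ and $\phi$ are regular at every non-real $s$ with $\Re s\geq1/2$. We have $\abs{\phi}=1$ on the critical line, and hence $\phi(s^*)\overline{\phi(s)}=1$.
\end{enumerate}

For $f,h\in\X$, Green's formula reads
\begin{equation}\label{green}
\inprod{(Lf)^Y}{h^Y}-\inprod{f^Y}{(Lh)^Y}=f_0'(Y)\overline{h_0(Y)}-f_0(Y)\overline{h_0'(Y)},
\end{equation}
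because the boundary terms of the non-constant Fourier modes on the two sides of $y=Y$ cancel. Take $f=E(s)$ and $h=E(w)$. The left side is then $(s-\bar w)(s-w^*)\inprod{E^Y(s)}{E^Y(w)}$, and we obtain the Maa{\ss}--Selberg relation (cf.\ \cite[Chapter 6]{iwaniec})
\begin{equation}\label{ms}
\begin{split}
\inprod{E^Y(s)}{E^Y(w)}={}&\frac{Y^{s+\bar w-1}-\phi(s)\overline{\phi(w)}\,Y^{1-s-\bar w}}{s-w^*}\\
&+\frac{\overline{\phi(w)}\,Y^{s-\bar w}-\phi(s)Y^{\bar w-s}}{s-\bar w}.
\end{split}
\end{equation}

Now let the metric vary in a real analytic family $g(\e)$ that is constant outside $M_0$, with Laplacians $L(\e)$. The difference
$$W(\e)=L(\e)-L(0)=\sum_{i\geq1}\frac{\e^i}{i!}L^{(i)}$$
has coefficients supported in $M_0$, and the series converges in the norm of operators $H^2(M_0)\to L^2(M_0)$. Let $D(s,\e)$ and $\phi(s,\e)$ be the Eisenstein series and the scattering function of $g(\e)$. The symbols $L$, $R$, $E$ and $\norm{\cdot}$ refer to $g(0)$. The usual Born series shows how $D$ depends on $\e$.

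\begin{lemma}\label{analytic}
Let $K\subset\C$ be compact and free of poles of $R$ and $E$. Then $D(s,\e)\in\X$ and $\phi(s,\e)$ are jointly analytic near $K\times\{0\}$. Each $D^{(k)}(s)=\partial_\e^kD(s,\e)|_{\e=0}$ is meromorphic, with poles only among those of $R$ and $E$.
\end{lemma}
\begin{proof}
For non-real $s$ with $\Re s>1/2$, the function $D-E$ is square integrable by (F2), and $(L+s(1-s))(D-E)=-WD$. So $D=E-RWD$, and this persists for all $s$ by continuation. Applying $W$ gives $(1+WR)WD=WE$ in $L^2(M_0)$. For $s$ near $K$ the operator $WR$ on $L^2(M_0)$ has norm $O(\e)$. Hence
$$D=E-R\sum_{l\geq0}(-WR)^lWE ,$$
which is jointly analytic, and so is its constant term. The coefficient of $\e^k$ is a finite sum of products of $R(s)$, the $L^{(i)}$ and $E(s)$.
\end{proof}

Let $\lambda_j=s_j(1-s_j)>1/4$ be an eigenvalue of $-L$ of multiplicity $m$, with $s_j=1/2+ir_j$. Away from the real axis, the \emph{singular points} of $g(\e)$ are of two kinds, both counted with multiplicity. There are the $s$ on the critical line for which $s(1-s)$ is an eigenvalue, and there are the resonances, i.e.\ the poles of $\phi(\cdot,\e)$. By \cite[Corollary 5.2]{ps2} and \cite{mueller}, a sufficiently small disc about $s_j$ contains exactly $m$ singular points for all small $\e$. Their mean is denoted by $\hat s_j(\e)$. For $m=1$ this is the curve $s_j(\e)$ of the introduction.

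\section{Golden Rules of all orders}\label{proofs}

\subsection{Main statements}
Theorem~\ref{intro-theorem} is the case $m=1$ of the following.

\begin{theorem}[{\cite[Theorem 3.1]{pr}}]\label{main}
Let $n\geq1$, and suppose that none of $D^{(0)},\ldots,D^{(n-1)}$ has a pole at $s_j$. Then a pole of $D^{(n)}$ at $s_j$ is necessarily simple, and the following hold.
\begin{enumerate}
\item If this pole occurs, then for every small $\e\neq0$ at least one of the $m$ singular points near $s_j$ is a resonance.
\item The function $\Re\hat s_j(\e)$ is analytic at $0$, its derivatives of orders $1,\ldots,2n-1$ vanish there, and
\begin{equation}\label{rule}
\Re\hat s_j^{(2n)}(0)=-\frac1{2m}\binom{2n}{n}\norm{\res_{s=s_j}D^{(n)}(s)}^2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary 3.2]{pr}}]\label{criterion}
The deformation produces a resonance from $s_j$ precisely when some $D^{(k)}$ has a pole at $s_j$.
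\end{corollary}

\subsection{The first singular Taylor coefficient}

\begin{lemma}\label{simple}
Under the hypothesis of Theorem~\ref{main}, a pole of $D^{(n)}$ at $s_j$ is simple, and its residue $v$ is a cusp form. In particular $v^Y=v$.
\end{lemma}
\begin{proof}
Write $D^{(n)}(s)=(s-s_j)^{-p}\bigl(v+(s-s_j)u+\cdots\bigr)$ with $p\geq1$ and $v\neq0$. Differentiating the eigenvalue equation $n$ times in $\e$ gives
$$(L+s(1-s))D^{(n)}(s)=-\sum_{i=1}^n\binom ni L^{(i)}D^{(n-i)}(s),$$
and the right side is regular at $s_j$. Hence $(L+\lambda_j)v=0$.

The term $y^s$ in (F2) does not depend on $\e$, so $v_0=\kappa y^{1-s_j}$ for a constant $\kappa$. Formula \eqref{green} with $f=h=v$ says that $0=-2ir_j\abs{\kappa}^2$. Thus $v_0=0$, and $v$ is a cusp form.

If $p\geq2$, then also $(L+\lambda_j)u=2ir_jv$. Formula \eqref{green} with $f=u$ and $h=v$ now gives $2ir_j\norm{v}^2=0$, a contradiction.
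\end{proof}

\subsection{An exact formula for the total width}\label{width}
In this subsection the admissible metric is arbitrary and fixed. Let $U$ be an open disc centred on the critical line, with positively oriented boundary $C$. Assume that $\overline U$ misses the real axis and that $E$ has no pole on $C$. Let $\rho$ run over the poles of $\phi$ in $U$, with multiplicity. By (F2) they satisfy $\Re\rho<1/2$, and the zeros of $\phi$ in $\overline U$ are exactly the points $\rho^*$. Put
$$\delta=\sum_\rho(\rho^*-\rho)=\sum_\rho(1-2\Re\rho),$$
and
\begin{equation}\label{blaschke}
B(s)=\prod_\rho\frac{s-\rho^*}{s-\rho}=\prod_\rho\left(1-\frac{1-2\Re\rho}{s-\rho}\right),
\qquad b(s)=Y^{s-1/2}B(s)\phi(s)^{-1}.
\end{equation}
Then $b$ is holomorphic on a neighbourhood of $\overline U$, and $\abs b=1$ on the critical line. Moreover
\begin{equation}\label{Bproperties}
B(s^*)\overline{B(s)}=1,\qquad B(s)=1-\delta/s+O(\abs{s}^{-2})\quad(s\to\infty).
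\end{equation}

\begin{proposition}\label{exact}
We have $\delta=\norm V^2$, where
$$V=\frac1{2\pi i}\int_Cb(s)E^Y(s)\,ds .$$
\end{proposition}
\begin{proof}
Put $G(s)=b(s)E^Y(s)$ and $a(s)=Y^{s-1/2}b(s)$. Multiplying \eqref{ms} by $b(s)\overline{b(w)}$ gives
\begin{equation}\label{kernel}
\inprod{G(s)}{G(w)}=\frac{a(s)\overline{a(w)}-B(s)\overline{B(w)}}{s-w^*}
+\frac{a(s)\overline{B(w)}-B(s)\overline{a(w)}}{s-\bar w}.
\end{equation}
The function $a$ is holomorphic inside $C$, while $B$ is holomorphic outside $C$ with $B(\infty)=1$. So for $t\notin\overline U$,
$$\frac1{2\pi i}\int_C\frac{a(s)}{s-t}\,ds=0,\qquad
\frac1{2\pi i}\int_C\frac{B(s)}{s-t}\,ds=1-B(t).$$
Let $w$ lie on a slightly larger concentric circle $C'$. Both $w^*$ and $\bar w$ are outside $\overline U$, so integrating \eqref{kernel} over $s\in C$ yields
$$\inprod V{G(w)}=(B(w^*)-1)\overline{B(w)}+(B(\bar w)-1)\overline{a(w)} .$$
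We conjugate and use \eqref{Bproperties}:
$$\inprod{G(w)}V=1-B(w)+a(w)\bigl(\overline{B(\bar w)}-1\bigr).$$
The last term is holomorphic on and inside $C'$, since the poles $\bar\rho$ of $\overline{B(\bar w)}$ lie across the real axis. Also, $V$ is unchanged when $C$ is replaced by $C'$. Integrating over $w\in C'$, we conclude from \eqref{Bproperties} that
\[
\norm V^2=\frac1{2\pi i}\int_{C'}(1-B(w))\,dw=\delta.\qedhere
\]
\end{proof}

\subsection{The leading term}

\begin{proof}[Proof of Theorem~\ref{main}]
The claim about the order of the pole is Lemma~\ref{simple}. Let $v=\res_{s=s_j}D^{(n)}(s)$, which may be zero.

Choose a small disc $U$ about $s_j$ such that $R$ and $E$ are regular on $\overline U\setminus\{s_j\}$. By (F2), $\phi(\cdot,0)$ has no zero or pole in $\overline U$. By Lemma~\ref{analytic} there is a $d>0$ such that, for small $\e$, no pole of $D(\cdot,\e)$ lies within distance $d$ of $C=\partial U$. Thus Section~\ref{width} applies to $g(\e)$, and provides $\delta(\e)$, $B(s,\e)$, $b(s,\e)$ and $V(\e)$.

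The singular points that are not resonances have real part $1/2$. Together with the argument principle this gives
\begin{equation}\label{argument}
m\bigl(1-2\Re\hat s_j(\e)\bigr)=\delta(\e)=\frac1{2\pi i}\int_Cs\,\frac{\partial_s\phi(s,\e)}{\phi(s,\e)}\,ds .
\end{equation}
So $\delta$ is analytic, and $\delta(0)=0$. On $C$ we have $\abs{B(s,\e)-1}\leq e^{\delta(\e)/d}-1$ by \eqref{blaschke}. Hence $b(s,\e)\to b(s,0)$ uniformly on $C$ as $\e\to0$.

By Lemma~\ref{analytic},
$$D^Y(s,\e)=\sum_{k=0}^n\frac{\e^k}{k!}D^{(k)}(s)^Y+O(\e^{n+1})$$
in $L^2(M)$, uniformly on $C$. Multiply by $b(s,\e)$ and integrate over $C$. The terms with $k<n$ are holomorphic on $\overline U$ and contribute nothing. By Lemma~\ref{simple} we are left with
$$V(\e)=\frac{\e^n}{n!}\left(\frac1{2\pi i}\int_Cb(s,0)D^{(n)}(s)^Y\,ds+o(1)\right)
=\frac{\e^n}{n!}\bigl(b(s_j,0)\,v+o(1)\bigr).$$
Here $\abs{b(s_j,0)}=1$, and the $L^2$-norms of $g(\e)$ and $g(0)$ agree up to a factor $1+O(\e)$. Proposition~\ref{exact} therefore gives
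\begin{equation}\label{leading}
\delta(\e)=\frac{\norm v^2}{(n!)^2}\,\e^{2n}+o(\e^{2n}).
\end{equation}
Since $\delta$ is analytic, \eqref{argument} and \eqref{leading} prove (2). If $v\neq0$, then $\delta(\e)>0$ for small $\e\neq0$, so $U$ contains a resonance. This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion}]
The function $D^{(0)}=E$ is regular at $s_j$. If some $D^{(k)}$ has a pole there, apply Theorem~\ref{main} to the first one that does. If none does, then \eqref{leading} holds with $v=0$ for every $n$. The analytic function $\delta$ then vanishes identically, so $U$ contains no resonance for small $\e$.
\end{proof}

\section{Character varieties and several cusps}\label{extensions}

\subsection{Deformations of the character}
Let $M=\Gamma\backslash\mathbb H$, where $\Gamma$ is cofinite with one cusp, placed at $i\infty$ with width one. At elliptic points we work in orbifold charts. Let $\alpha$ be a real closed $1$-form with compact support, and choose $M_0$ to contain this support. The function
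$$\theta_\e(z)=\exp\left(2\pi i\e\int_{i\infty}^z\alpha\right)$$
transforms under $\Gamma$ by a unitary character $\chi_\e$, and equals $1$ high in the cusp. Let $E(z,s,\chi_\e)$ be the Eisenstein series that transforms by $\chi_\e$, and put
$$L(\e)=\theta_\e^{-1}\Delta\,\theta_\e,\qquad D(s,\e)=\theta_\e^{-1}E(\cdot,s,\chi_\e).$$

\begin{theorem}[{\cite[Theorem 4.1]{pr}}]
Theorem~\ref{main} and Corollary~\ref{criterion} hold for this family.
\end{theorem}
\begin{proof}
The difference $L(\e)-L(0)$ is a quadratic polynomial in $\e$ whose coefficients are differential operators of order at most one, supported in $M_0$. Each $L(\e)$ is symmetric and equals $\Delta$ in the cusp, so \eqref{green} holds. Fact (F2) for unitary characters is Selberg's theory, see \cite{hejhal}, and (F1) was needed only at $\e=0$. The mean $\hat s_j(\e)$ is defined as before \cite{ps2}. These are all the properties of the family that Sections~\ref{background} and~\ref{proofs} used.
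\end{proof}

\begin{remark}
In \cite{pr} the integral defining $\theta_\e$ starts at a point $z_0\in\mathbb H$. This multiplies $D$ by $e^{i\tau\e}$ for a real constant $\tau$, and so adds to each $D^{(k)}$ a linear combination of its predecessors. Neither the hypothesis of the theorem nor the polar part of $D^{(n)}$ is affected.
\end{remark}

\subsection{Several cusps}
The theorems of \cite{pr} proved above concern one cusp. The method also handles $\mathfrak k$ cusps. In that case $E$ and $D$ are columns with one entry for each cusp $\mathfrak a$. Facts (F1) and (F2) hold with $\phi$ replaced by the scattering matrix $\Phi$, which is unitary on the critical line, and the resonances are the poles of $\det\Phi$ \cite{mueller}.

\begin{theorem}
Theorem~\ref{main} holds for $\mathfrak k$ cusps, with the squared norm in \eqref{rule} replaced by $\sum_{\mathfrak a}\lVert\res_{s=s_j}D_{\mathfrak a}^{(n)}(s)\rVert^2$.
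\end{theorem}
\begin{proof}
The right side of \eqref{green} becomes a sum over the cusps, and Lemmas~\ref{analytic} and~\ref{simple} apply to each entry of $D$. For columns $f,h$, read $\inprod fh$ as the matrix $(\inprod{f_{\mathfrak a}}{h_{\mathfrak b}})$, and read a bar over a matrix as its adjoint. Then \eqref{ms} holds as written.

For $B$ we take a Blaschke--Potapov product, constructed in the usual way. On the closed right half of $\overline U$ the matrix $\Phi$ is holomorphic. If $\det\Phi$ vanishes at a point $\rho^*$ there, choose an orthogonal projection $P$ of rank one with $\Phi(\rho^*)P=0$, and put
$$B_1(s)=I-\frac{\rho^*-\rho}{s-\rho}P,\qquad\text{so that}\qquad
B_1(s)^{-1}=I+\frac{\rho^*-\rho}{s-\rho^*}P .$$
The matrix $\Phi B_1^{-1}$ is again holomorphic on that half-disc and unitary on the critical line, and its determinant has one zero fewer. Repeating this step gives a product $B=B_N\cdots B_1$, with one factor for each resonance in $U$, such that $\Phi B^{-1}$ is holomorphic and invertible on the half-disc. By reflection it is so on all of $\overline U$.

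Thus $b=Y^{s-1/2}B\Phi^{-1}$ is holomorphic on $\overline U$ and unitary on the critical line. The proof of Proposition~\ref{exact}, with the factors in the order written, gives
$$\inprod VV=\frac1{2\pi i}\int_{C'}(I-B(w))\,dw=\sum_\rho(1-2\Re\rho)P_\rho ,$$
where $P_\rho$ is the projection in the factor belonging to $\rho$. Taking the trace, we get $\sum_{\mathfrak a}\norm{V_{\mathfrak a}}^2=\delta$. The proof of Theorem~\ref{main} now applies, with $\det\Phi$ in \eqref{argument} and with the operator norm in the bound for $B-I$.
\end{proof}

\end{document}
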